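\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\On}{\mathsf{On}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\rem}{\operatorname{rem}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{A short proof of topological completeness\\ for transfinite provability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The provability logic $\glp_\Lambda$ has a modality for every ordinal below $\Lambda$. For countable $\Lambda$, Fern\'andez-Duque proved it complete for the idyllic ambiances based on ordinals below $e^{1+\Lambda}1$. These are algebras of sets on which the Icard topologies have the same derived set operators as a Beklemishev--Gabelaia space.

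We give a short proof of this theorem. Models are built on the Icard topologies alone, using ordinal division with remainder, and one lemma transfers them to Beklemishev--Gabelaia spaces. The proof works for every ordinal $\Lambda$. It also shows that $\glp_\Lambda$ is the logic of each individual Beklemishev--Gabelaia space on an ordinal $\Omega\geq e^{1+\Lambda}1$.
\end{abstract}

\section{Introduction}

Japaridze's logic $\glp_\omega$ describes a sequence of increasingly strong provability predicates. It is Kripke incomplete, so one looks for models in which each diamond is the derived set operator of a scattered topology. Icard \cite{Icard} found explicit topologies on the ordinals which serve for the variable-free fragment. Beklemishev and Gabelaia \cite{BG} proved completeness of the full logic, using finer topologies obtained from Zorn's lemma. The resulting structures are called \emph{BG-spaces}.

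Fern\'andez-Duque \cite{FD} extended this result to $\glp_\Lambda$ for countable $\Lambda$, and showed that Icard's topologies suffice if valuations are confined to a suitable algebra. His main theorem does both at once: every consistent formula is satisfied on an \emph{idyllic ambiance} based on an ordinal below $e^{1+\Lambda}1$. The proof reduces $\glp_\Lambda$ to the logic $\mathsf J$ of \cite{Bek}, and then covers finite $\mathsf J$-trees by sums, $d$-products and pullbacks of spaces. Each of these operations must respect the Icard topologies, the BG-topologies and the algebra. At limit modalities the pullbacks use \emph{reductive maps}, which are defined by recursion along fundamental sequences and so require countability.

Parts of the theorem have since been approached in other ways. For $\Lambda=\omega$, Shamkanov \cite{Sham} proved topological completeness from algebraic models without passing through Kripke models, and Beklemishev and Wang \cite{BW} gave an explicit complete algebra of periodic sets over the Icard topologies. Aguilera \cite{Ag} allowed arbitrary ordinals as modalities, but his models interpret only the finitely many that occur in a given formula. Completeness for uncountable $\Lambda$, with a topology for every modality, is recorded as open in \cite{Ag,BW}.

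Our aim is a simpler proof of the whole theorem of \cite{FD}, including the bound. It has three steps.
\begin{enumerate}
\item A local condition on a function, \emph{tameness}, ensures that its fibres lie in an algebra which is sound for the Icard topologies.
\item On such an algebra, \emph{every} BG-space has the same derived set operators as the Icard space. Hence no BG-space has to be tailored to the formula.
\item One explicit map gives a tame labelling of an ordinal by maximal consistent sets. The map takes logarithms until the next one would be small, and then takes a remainder. It treats successor and limit modalities alike.
\end{enumerate}
We do not need the logic $\mathsf J$, the ordinal completeness of $\mathsf{GL}$, reductive maps, products of spaces or algebras, or the lifting of maps to BG-spaces. Beyond textbook material we import only Proposition \ref{adjoint}, on hyperexponentials, and Proposition \ref{standard}, on ranks. Countability is never used.

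Several ideas are borrowed. The shape of the induction, in which copies of one model accumulate at the points of a lifted copy of another, is that of the $d$-product of \cite{BG}. Performing such a product directly in a higher Icard topology is the idea of Aguilera's product lemma \cite{Ag}, the closest precedent for Section \ref{secrem}. The first stage at which iterated logarithms fall below a threshold is used in \cite{FD,Ag}, and periodic repetition is central to \cite{BW}. Tameness is a variant of the local determination which defines reductive maps in \cite{FD}.

\paragraph{Layout.} Sections \ref{seclogic}--\ref{secrank} contain the background on logic, semantics, ordinals and ranks. Section \ref{secicard} carries out the first step above and Section \ref{secbg} the second. Section \ref{secrem} introduces the remainder map, which Section \ref{seccomp} uses to prove completeness.

\section{The logic $\glp_\Lambda$}\label{seclogic}

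Throughout, $\Lambda$ is an arbitrary ordinal. Formulas are formed from $\top$ and propositional variables by Boolean connectives and operators $[\lambda]$ for $\lambda<\Lambda$, and $\dia\lambda$ abbreviates $\neg[\lambda]\neg$. The logic $\glp_\Lambda$ is the least normal modal logic containing
\begin{enumerate}
\item $[\lambda]([\lambda]\phi\to\phi)\to[\lambda]\phi$,
\item $[\mu]\phi\to[\lambda]\phi$ for $\mu<\lambda$, and
\item $\dia\mu\phi\to[\lambda]\dia\mu\phi$ for $\mu<\lambda$.
\end{enumerate}
As usual, the first axiom yields $\dia\lambda\phi\to\dia\lambda(\phi\wedge\neg\dia\lambda\phi)$ and $\dia\lambda\dia\lambda\phi\to\dia\lambda\phi$.

Let $W$ be the set of maximal $\glp_\Lambda$-consistent sets. The following relations are modelled on the $\mathsf J$-frames of \cite{Bek}.

\begin{definition}\label{defprec}
Suppose that a finite set of formulas $\Phi$ and ordinals $\lambda_0<\dots<\lambda_{N-1}<\Lambda$ are given. For $w\in W$ put
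\[D_n(w)=\{\psi\in\Phi:\dia{\lambda_n}\psi\in w\}\quad(n<N),\qquad D_N(w)=\varnothing.\]
For $n\leq N$, write $u\prec_n w$ if $D_k(u)=D_k(w)$ for all $k<n$ and
\[(u\cap\Phi)\cup D_n(u)\subseteq D_n(w).\]
\end{definition}

\begin{lemma}\label{witness}
Let $n<N$ and $w\in W$.
\begin{enumerate}
\item $D_{n+1}(w)\subseteq D_n(w)$.
\item The relation $\prec_n$ is transitive and contains $\prec_{n+1}$.
\item If $\psi\in D_n(w)$, there is $v\prec_n w$ with $\psi\in v$ and $D_n(v)\subsetneq D_n(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from Axiom 2, and the second from the first and the definition.

For the third, $w$ contains $\dia{\lambda_n}(\psi\wedge\neg\dia{\lambda_n}\psi)$. So some $v\in W$ contains $\psi$, $\neg\dia{\lambda_n}\psi$ and every $\chi$ with $[\lambda_n]\chi\in w$. Then $\chi\in v$ implies $\dia{\lambda_n}\chi\in w$, whence $v\cap\Phi\subseteq D_n(w)$. For $k\leq n$, Axiom 2 and transitivity give $\dia{\lambda_n}\dia{\lambda_k}\chi\to\dia{\lambda_k}\chi$, whence $D_k(v)\subseteq D_k(w)$. For $k<n$, Axiom 3 gives the reverse inclusion. Finally, $\psi\notin D_n(v)$.
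\end{proof}

\section{Topological semantics}\label{secsem}

For a subset $A$ of a topological space, $dA$ is the set of points $x$ all of whose neighborhoods meet $A\setminus\{x\}$. A space is \emph{scattered} if each non-empty subspace has an isolated point. The \emph{join} of a chain of topologies is the topology which has their union as a base.

\begin{definition}[\cite{FD}]
An \emph{ambiance} consists of a set $X$, topologies $\langle\cT_\lambda\rangle_{\lambda<\Lambda}$ on $X$ with derived set operators $d_\lambda$, and a Boolean algebra $\cA\subseteq\mathcal P(X)$ closed under every $d_\lambda$. It is a \emph{provability ambiance} if the topologies are scattered and increasing, and $d_\mu A\in\cT_\lambda$ whenever $\mu<\lambda$ and $A\in\cA$.
\end{definition}

A \emph{valuation} assigns a set $\val\phi\in\cA$ to each formula, respecting the Boolean operations and satisfying $\val{\dia\lambda\phi}=d_\lambda\val\phi$. It \emph{satisfies} $\phi$ if $\val\phi\neq\varnothing$. The three conditions on a provability ambiance validate the three axioms, so $\glp_\Lambda$ is sound for these structures. Completeness for a class of ambiances means that every consistent formula is satisfied on one of them. When no algebra is mentioned, we take $\cA=\mathcal P(X)$.

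We abbreviate $\{x:g(x)>\alpha\}$ by $\{g>\alpha\}$, and similarly for other conditions. A function $f$ is \emph{$g$-determined on $S$} if $g(x)=g(y)$ implies $f(x)=f(y)$ for $x,y\in S$. We apply the same term to sets through their characteristic functions.

\section{Operations on ordinals}\label{secord}

For $\alpha\leq\beta$, let $-\alpha+\beta$ be the ordinal $\gamma$ with $\alpha+\gamma=\beta$. Put $\ell0=0$, $\ell(\alpha+\omega^\beta)=\beta$ and $e\beta=-1+\omega^\beta$. We count $1$ as a power of $\omega$. A function on the ordinals is \emph{initial} if it maps initial segments onto initial segments.

The \emph{hyperlogarithms} $\ell^\xi$ are the pointwise greatest family of initial functions such that
\[\ell^0=\mathrm{id},\qquad\ell^1=\ell,\qquad\ell^{\xi+\zeta}=\ell^\zeta\ell^\xi.\]
The \emph{hyperexponentials} $e^\xi$ are the pointwise least family of normal functions such that
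\[e^0=\mathrm{id},\qquad e^1=e,\qquad e^{\xi+\zeta}=e^\xi e^\zeta.\]

\begin{prop}[Fern\'andez-Duque and Joosten \cite{hyper}]\label{adjoint}
Both families exist. Moreover, $\ell^\xi e^\xi\gamma=\gamma$, and $x<e^\xi\gamma$ implies $\ell^\xi x<\gamma$.
\end{prop}

We note some consequences. If $\xi,\gamma>0$, then $e^\xi\gamma=e(e^{-1+\xi}\gamma)$ is an infinite power of $\omega$. Hence $e^\xi1$ is strictly increasing in $\xi$, and so for each $x$ we have $\ell^\xi x=0$ when $\xi$ is large. An initial function never exceeds its argument, so $\ell^\xi x$ is non-increasing in $\xi$. Finally, for each ordinal $Y\geq1$ the maximum
\[M_\xi(Y)=\max\{\ell^\xi r:0<r\leq Y\}\]
exists, being the greatest $\beta$ with $e^\xi\beta\leq Y$.

\section{Ranks and $d$-maps}\label{secrank}

In a scattered space $X$, let $d^\alpha X$ be the result of applying $d$ to $X$ repeatedly $\alpha$ times, with intersections at limits. The \emph{rank function} $\rho$ is defined by $\{\rho\geq\alpha\}=d^\alpha X$. A \emph{$d$-map} is a continuous open map whose fibres are discrete subspaces. Inclusions of open subspaces are $d$-maps, as are compositions of $d$-maps, and being a $d$-map can be checked on an open cover of the domain.

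Let $\cI_0$ be the topology on the ordinals whose open sets are the initial segments. Here and below, the class $\On$ may be read as a sufficiently large ordinal.

\begin{prop}[{\cite[Section 3]{BG}}]\label{standard}
A $d$-map $p$ between scattered spaces preserves rank and satisfies $p^{-1}dB=dp^{-1}B$ for every set $B$. The rank function of a scattered space is its unique $d$-map into $(\On,\cI_0)$.
\end{prop}

We use the following consequences freely. The sets $\{\rho<\alpha\}$ are open, and $\rho$ maps open sets onto initial segments. If $C$ is a non-empty set of ordinals, then $d\rho^{-1}C=\{\rho>\min C\}$. Each point has a neighborhood in which all other points have smaller rank, and it follows that derived sets are closed.

For a scattered topology $\cT$, let $\dot\cT$ be the topology generated by $\cT$ and the sets $\{\rho>\alpha\}$. Iterating this operation $\zeta$ times, with joins at limits, gives a topology $\cT^{(\zeta)}$. Clearly $(\cT^{(\xi)})^{(\zeta)}=\cT^{(\xi+\zeta)}$. These are the generalized Icard topologies of \cite{AF,Ag}, where the next lemma also appears.

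\begin{lemma}\label{lift}
A $d$-map $p\colon(X,\cT)\to(Z,\mathcal S)$ between scattered spaces is also a $d$-map $(X,\cT^{(\zeta)})\to(Z,\mathcal S^{(\zeta)})$, for every $\zeta$.
\end{lemma}

\begin{proof}
Use induction on $\zeta$. Fibres remain discrete in any refinement. Continuity and openness can be checked on bases, which settles the limit step. At a successor step $p$ preserves the ranks of the preceding topologies, so $p^{-1}\{\rho>\alpha\}=\{\rho>\alpha\}$ and $p(U\cap\{\rho>\alpha\})=p(U)\cap\{\rho>\alpha\}$.
\end{proof}

In particular, the operation $\cT\mapsto\cT^{(\zeta)}$ commutes with restriction to an open subspace.

\section{Icard ambiances}\label{secicard}

The \emph{Icard topologies} are $\cI_\xi=\cI_0^{(\xi)}$. We write $i_\xi$ for their derived set operators, and keep the same symbols for their restrictions to sets of ordinals. Thus $\cI_1$ is the interval topology, whose rank function is $\ell$. The following computation is known from \cite{FD}. It can be read off from the definition of the hyperlogarithms.

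\begin{lemma}\label{ranks}
The rank function of $\cI_\xi$ is $\ell^\xi$, and $\ell^\xi\colon(\On,\cI_{\xi+\zeta})\to(\On,\cI_\zeta)$ is a $d$-map for every $\zeta$.
\end{lemma}

\begin{proof}
Let $\rho_\xi$ be the rank function of $\cI_\xi$. It is initial, since initial segments are open. By Lemma \ref{lift} it is a $d$-map from $\cI_{\xi+\zeta}$ to $\cI_\zeta$, so $\rho_{\xi+\zeta}=\rho_\zeta\rho_\xi$. The maximality of the hyperlogarithms now gives $\rho_\xi\leq\ell^\xi$.

We prove equality by induction on $\xi$. Only the case of limit $\xi$ needs an argument, and there we show $\rho_\xi x\geq\ell^\xi x$ by induction on $x$. Let $\gamma<\ell^\xi x$. Every $\cI_\xi$-neighborhood of $x$ contains an $\cI_\eta$-open set $U$ with $\eta<\xi$ and $x\in U\subseteq[0,x]$. The set $\ell^\xi U=\ell^{-\eta+\xi}\rho_\eta U$ is an initial segment, so some $y\in U$ has $\ell^\xi y=\gamma$. Then $y<x$, and thus $\rho_\xi y=\gamma$. Hence $\rho_\xi x>\gamma$.
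\end{proof}

It follows that for $\xi\geq1$ the topology $\cI_\xi$ is generated by the sets $\{\ell^\eta\leq\beta\}$ and $\{\alpha<\ell^\eta\leq\beta\}$ with $\eta<\xi$, which is the definition used in \cite{FD}. A \emph{shifted Icard ambiance} is a provability ambiance on an ordinal with the topologies $\langle\cI_{1+\lambda}\rangle_{\lambda<\Lambda}$.

\begin{definition}
An \emph{Icard algebra} on an ordinal $\Omega$ is a Boolean algebra $\cA\subseteq\mathcal P(\Omega)$ such that, for all $\xi\geq1$,
\begin{enumerate}
\item $\{\ell^\xi\geq\gamma\}\in\cA$ for every $\gamma$, and
\item if $A\in\cA$, then $i_\xi A$ belongs to $\cA$ and is $\cI_{\xi+1}$-open.
\end{enumerate}
\end{definition}

An Icard algebra yields a shifted Icard ambiance for every $\Lambda$. We shall obtain Icard algebras from functions which, near each point, are arbitrary at low ranks but densely repeated there, and depend only on the rank at high ranks.

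\begin{definition}\label{deftame}
A function $f$ on a scattered space is \emph{tame at $x$} if $x$ is isolated, or if there are an open set $U\ni x$, an ordinal $\alpha<\rho x$, and a $d$-map $p$ from $U_0=U\cap\{\rho\leq\alpha\}$ to some scattered space such that, with $U_1=U\cap\{\rho>\alpha\}$,
\begin{enumerate}
\item $f$ is $p$-determined on $U_0$ and $\rho$-determined on $U_1$, and
\item $U_1\subseteq dF$ for every non-empty fibre $F$ of $p$.
\end{enumerate}
A function on an $\cI_1$-open set of ordinals is \emph{tame} if it is tame at every point with respect to every $\cI_\xi$ with $\xi\geq1$.
\end{definition}

Tameness pulls back along $d$-maps: if $q$ is a $d$-map and $f$ is tame at $qx$, then $fq$ is tame at $x$, as witnessed by $q^{-1}U$, $\alpha$ and $pq$. Tameness at $x$ depends only on the restriction of $f$ to an open neighborhood of $x$. Constant functions are tame: take $\alpha=0$ and let $p$ map to a one-point space.

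\begin{lemma}\label{algebra}
If $f$ is a tame function on an ordinal $\Omega$, then some Icard algebra on $\Omega$ contains all $f$-determined sets.
\end{lemma}

\begin{proof}
Let $\cA$ be generated from the $f$-determined sets and the sets $\{\ell^\zeta\geq\gamma\}$ by the Boolean operations and the operators $i_\zeta$, where $\zeta\geq1$. We show by induction on $\xi\geq1$ that $i_\xi A$ is $\cI_{\xi+1}$-open for all $A\in\cA$. Write $\rho=\ell^\xi$, fix a point $x$ which is not $\cI_\xi$-isolated, and take $U,\alpha,p$ as in Definition \ref{deftame} for $\cI_\xi$. Call a set \emph{plain} if it has the form
\[P=p^{-1}B\cup(U\cap\rho^{-1}C),\]
where $C$ is a set of ordinals greater than $\alpha$. The plain sets form a Boolean algebra of subsets of $U$.

\medskip\noindent\emph{Claim.} If $P$ is plain, then so is $U\cap i_{\xi+\eta}P$ for every $\eta$. Moreover, $U_1\cap i_\xi P$ is $\cI_{\xi+1}$-open.
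\medskip

Since $U_0$ is $\cI_\xi$-open, Lemma \ref{lift} shows that $U_0\cap i_{\xi+\eta}P$ is a preimage under $p$. If $\eta>0$, then $U_1$ is $\cI_{\xi+\eta}$-open, and $U_1\cap i_{\xi+\eta}P=U_1\cap\rho^{-1}i_\eta C$ by Lemma \ref{ranks}. Now let $\eta=0$. If $P$ meets $U_0$, then it contains a non-empty fibre of $p$, so $U_1\cap i_\xi P=U_1$. Otherwise $P=U\cap\rho^{-1}C$, and $U_1\cap i_\xi P$ is either empty or $U\cap\{\rho>\min C\}$. This proves the claim.

Say that two sets agree \emph{near $x$} if they agree on an $\cI_\xi$-neighborhood of $x$. Let $\cC$ be the Boolean algebra of those members of $\cA$ which agree near $x$ with a plain set. We check that $\cC=\cA$.

Every $f$-determined set has plain intersection with $U$. So does every $\rho$-determined set, because $p$ preserves rank, and this covers the generators $\{\ell^\zeta\geq\gamma\}$ with $\zeta\geq\xi$. If $\zeta<\xi$, then $\{\ell^\zeta\geq\gamma\}$ agrees near $x$ with $\varnothing$, $\{x\}$ or $\Omega$, according as $\ell^\zeta x$ is less than, equal to or greater than $\gamma$. In turn, $\{x\}$ agrees near $x$ with $\{\rho=\rho x\}$. Thus $\cC$ contains all generators.

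By the claim, $\cC$ is closed under $i_\zeta$ for $\zeta\geq\xi$. If $1\leq\zeta<\xi$ and $A\in\cA$, then $i_\zeta A$ is $\cI_\zeta$-closed and, by the induction hypothesis, $\cI_{\zeta+1}$-open. It therefore agrees near $x$ with $\varnothing$ or $\Omega$. Hence $\cC=\cA$.

Finally, suppose that $A\in\cA$ and $x\in i_\xi A$. Choose a plain set $P$ which agrees with $A$ on an $\cI_\xi$-open set $V\ni x$. Then $V\cap U_1\cap i_\xi P$ is an $\cI_{\xi+1}$-open subset of $i_\xi A$ containing $x$. As $x$ was an arbitrary non-isolated point, $i_\xi A$ is $\cI_{\xi+1}$-open.
\end{proof}

\section{Beklemishev--Gabelaia spaces}\label{secbg}

For a scattered topology $\cT$, let $\cT^+$ be generated by $\cT$ and all derived sets. A \emph{limit-refinement} of $\cT$ is a refinement which has the same rank function, and the same neighborhoods at every point whose rank is not a limit. A \emph{limit-maximal refinement} is one that is maximal among the limit-refinements.

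The next lemma is due to Beklemishev and Gabelaia \cite[Lemmas 4.4 and 5.1]{BG}. We include a condensed form of their argument.

\begin{lemma}\label{maximal}
Every scattered topology has a limit-maximal refinement. Any such refinement $\cT$ satisfies $\cT^+=\dot\cT$.
\end{lemma}

\begin{proof}
By Proposition \ref{standard}, a refinement keeps the rank function $\rho$ exactly when $\rho$ maps its basic open sets onto initial segments. So the join of a chain of limit-refinements is a limit-refinement, and Zorn's lemma applies.

We have $\dot\cT\subseteq\cT^+$, since $\{\rho>\alpha\}=d\{\rho\geq\alpha\}$. For the converse, suppose that $x\in dA$ but $dA$ is not a $\dot\cT$-neighborhood of $x$. Then $\gamma=\rho x$ is a limit, since all other points are $\dot\cT$-isolated. Consider the open set $V=\{\rho<\gamma\}\setminus(A\cup dA)$.

Let $U\ni x$ be open and let $\alpha<\gamma$. Some $y\in U\cap\{\rho>\alpha\}$ is outside $dA$, and so has an open neighborhood $U'\subseteq U$ with $U'\cap A\subseteq\{y\}$. The open set $U'\cap\{\rho\leq\alpha\}$ misses $A$, so it lies in $V$, and it contains a point of rank $\alpha$. Thus $\rho(U\cap V)=[0,\gamma)$.

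Adding $V\cup\{x\}$ to $\cT$ therefore preserves ranks, and it changes neighborhoods only at $x$. By maximality $V\cup\{x\}\in\cT$, which contradicts $x\in dA$.
\end{proof}

\begin{definition}[\cite{FD}]
A \emph{BG-space} on an ordinal $\Omega$ is given by topologies $\langle\cT_\lambda\rangle_{\lambda<\Lambda}$ such that each $\cT_\lambda$ is a limit-maximal refinement of $\cT^-_\lambda$. Here $\cT^-_0=\cI_1$, $\cT^-_{\eta+1}=\cT_\eta^+$, and for limit $\lambda$ the topology $\cT_\lambda^-$ is the join of the $\cT_\eta$ with $\eta<\lambda$.

A shifted Icard ambiance on $\Omega$ with algebra $\cA$ is \emph{idyllic} if some BG-space on $\Omega$ satisfies $d_\lambda A=i_{1+\lambda}A$ for all $\lambda<\Lambda$ and $A\in\cA$.
\end{definition}

By Lemma \ref{maximal} and recursion on $\lambda$, every ordinal carries a BG-space. By construction, a BG-space is a provability ambiance with the full power set as its algebra. The following lemma is all that we need to know about these spaces.

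\begin{lemma}\label{transfer}
Let $\cA$ be an Icard algebra on $\Omega$. Then every BG-space on $\Omega$ satisfies $d_\lambda A=i_{1+\lambda}A$ for all $\lambda<\Lambda$ and $A\in\cA$. In particular, $\cA$ yields an idyllic ambiance.
\end{lemma}

\begin{proof}
Say that a topology \emph{matches} $\cI_\xi$, where $\xi\geq1$, if it refines $\cI_\xi$ and its derived set operator agrees with $i_\xi$ on $\cA$. Such a topology has rank function $\ell^\xi$: the sets $\{\ell^\xi\geq\gamma\}$ lie in $\cA$, so by induction on $\gamma$ they are the iterated derived sets of $\Omega$ in both topologies. We prove by induction on $\lambda$ that $\cT_\lambda$ matches $\cI_{1+\lambda}$.

First we show that $\cT^-_\lambda$ does. This is trivial for $\lambda=0$. For limit $\lambda$ it holds because the derived set of $A$ in the join of a chain is the intersection of its derived sets in the members of the chain. If $\lambda=\eta+1$, then $\cT_\lambda^-=\dot\cT_\eta$ by Lemma \ref{maximal}, while $\cI_{1+\lambda}=\dot\cI_{1+\eta}$. The former refines the latter, since $\cT_\eta$ refines $\cI_{1+\eta}$ and has the same ranks. For any scattered $\cT$, a point $x$ is a $\dot\cT$-limit point of $A$ if and only if
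\[x\in dA\quad\text{and}\quad x\in d(A\cap\{\rho>\alpha\})\text{ for all }\alpha<\rho x.\]
For $A\in\cA$ this condition is the same for $\cT_\eta$ and $\cI_{1+\eta}$, since the sets $A\cap\{\ell^{1+\eta}>\alpha\}$ lie in $\cA$.

Now we pass to $\cT_\lambda$. It refines $\cI_{1+\lambda}$ and has rank function $\rho=\ell^{1+\lambda}$. So $d_\lambda A\subseteq i_{1+\lambda}A$, and it remains to consider $A\in\cA$ and $x\in i_{1+\lambda}A$. If $\rho x$ is not a limit, then $x$ has the same neighborhoods in $\cT_\lambda$ as in $\cT^-_\lambda$, so $x\in d_\lambda A$.

Suppose that $\rho x$ is a limit. As $i_{1+\lambda}A$ is $\dot\cI_{1+\lambda}$-open, there are an $\cI_{1+\lambda}$-open set $U\ni x$ and $\alpha<\rho x$ with $U\cap\{\rho>\alpha\}\subseteq i_{1+\lambda}A$. Every $\cT_\lambda$-neighborhood of $x$ contains a point of $U$ of rank $\alpha+1$, and this point is in $d_\lambda A$ by the previous case. Since $d_\lambda A$ is $\cT_\lambda$-closed, it contains $x$.
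\end{proof}

\section{Remainder maps}\label{secrem}

Fix an ordinal $Y\geq1$ and let $\kappa=M_1(Y)$, so that $Y\cdot\omega=\omega^{\kappa+1}$. The ordinals $z$ with $\ell z>\kappa$ are exactly the products $Y\gamma$ with $\gamma$ a limit. Every other $z>0$ is uniquely of the form $Y\gamma+r$ with $0<r\leq Y$, and we put $\rem z=r$. We also put $\rem0=1$.

In the interval topology, $0$ and $1$ are isolated, and $\rem$ maps each open block $(Y\gamma,Y\gamma+Y]$ homeomorphically onto $(0,Y]$. Hence
\[\rem\colon(\{\ell\leq\kappa\},\cI_1)\to((0,Y],\cI_1)\]
is a $d$-map. We extend it to all ordinals by taking logarithms until we reach its domain.

\begin{definition}
Let $h(y)$ be the least $\eta$ with $\ell^{\eta+1}y\leq\kappa$. The \emph{remainder map} $\pi\colon\On\to(0,Y]$ is given by
\[\pi y=\rem(\ell^{h(y)}y).\]
\end{definition}

Since $\ell^\xi y$ determines $\ell^\eta y$ for all $\eta\geq\xi$,
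\begin{equation}\label{determined}
h\text{ and }\pi\text{ are $\ell^\xi$-determined on }\{h\geq\xi\}.
\end{equation}

\begin{lemma}\label{remainder}
Let $\xi=\sigma+\nu$, where $\nu$ is a power of $\omega$. Put $G_0=\{\sigma\leq h<\xi\}$ and $G_1=\{h\geq\xi\}$. Then:
\begin{enumerate}
\item $G_1\subseteq i_\xi(G_0\cap\pi^{-1}\{r\})$ for every $r\in(0,Y]$;
\item $\ell^\xi\leq M_\nu(Y)$ on $G_0$, and $\ell^\xi>M_\nu(Y)$ on $G_1$;
\item $G_0$ and $G_0\cup G_1$ are $\cI_\xi$-open;
\item $\pi\colon(G_0,\cI_\xi)\to((0,Y],\cI_\nu)$ is a $d$-map.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\eta+\nu=\xi$ whenever $\sigma\leq\eta<\xi$.

\emph{1.} Let $x\in G_1$. Any $\cI_\xi$-neighborhood of $x$ contains an $\cI_{\eta+1}$-open set $V\ni x$ for some $\eta\in[\sigma,\xi)$. By Lemma \ref{ranks}, $\ell^\eta V$ is an $\cI_1$-neighborhood of $z=\ell^\eta x$. As $h(x)>\eta$, we have $z\geq\ell z>\kappa$, and $z=Y\gamma$ for a limit $\gamma$. So for large $\gamma'<\gamma$, the ordinal $Y\gamma'+r$ exceeds $\kappa$ and equals $\ell^\eta y$ for some $y\in V$. Then $\ell^\eta y>\kappa\geq\ell^{\eta+1}y$. This gives $h(y)=\eta$, so $y\in G_0$, $y\neq x$ and $\pi y=r$.

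\emph{2.} Let $y\in G_0$ and $\eta=h(y)$. The ordinals $\ell^\eta y$ and $\pi y$ have the same image under $\ell$, hence under $\ell^\nu=\ell^{-1+\nu}\ell$. Thus
\[\ell^\xi y=\ell^\nu\ell^\eta y=\ell^\nu\pi y\leq M_\nu(Y).\]
Now apply Item 1 to an $r$ with $\ell^\nu r=M_\nu(Y)$. Each $x\in G_1$ is an $\cI_\xi$-limit of points of rank $M_\nu(Y)$, so $\ell^\xi x>M_\nu(Y)$.

\emph{3.} Every $\tau>0$ has the form $\sigma'+\nu'$ with $\nu'$ a power of $\omega$, and then Item 2 gives
\[\{h\geq\tau\}=\{h\geq\sigma'\}\cap\{\ell^\tau>M_{\nu'}(Y)\}.\]
By induction, $\{h\geq\tau\}$ is $\cI_{\tau+1}$-open for every $\tau$. Hence so is
\[\{h=\tau\}=\{h\geq\tau\}\cap\{\ell^{\tau+1}\leq\kappa\}.\]
It remains to note that $G_0\cup G_1=\{h\geq\sigma\}$ and that $G_0$ is the union of the sets $\{h=\eta\}$ with $\sigma\leq\eta<\xi$.

\emph{4.} On each of these open sets $\{h=\eta\}$, the map $\pi=\rem\circ\,\ell^\eta$ is a $d$-map from $\cI_{\eta+1}$ to $\cI_1$. By Lemma \ref{lift} with $\zeta=-1+\nu$, it is a $d$-map from $\cI_{\eta+\nu}=\cI_\xi$ to $\cI_\nu$.
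\end{proof}

\begin{example}
Let $Y=2$, so that $\kappa=0$. Then $h(\omega^{\omega^3})=h(\omega^{\omega^4})=2$, while $\pi(\omega^{\omega^3})=1$ and $\pi(\omega^{\omega^4})=2$. If $\nu$ is any infinite power of $\omega$, the lemma with $\sigma=0$ shows that both fibres of $\pi$ accumulate at $e^\nu1$ in $\cI_\nu$. Interpreting $p$ by one of them makes $\dia\nu p\wedge\dia\nu\neg p$ true at $e^\nu1$. The cofinality of $\nu$ plays no role.
\end{example}

\section{Completeness}\label{seccomp}

Let $\Phi$ and $\lambda_0<\dots<\lambda_{N-1}$ be as in Definition \ref{defprec}. Assume for now that
\begin{equation}\label{gaps}
1+\lambda_n=\nu_0+\dots+\nu_n\qquad(n<N),
\end{equation}
where each $\nu_n$ is a power of $\omega$. Put $E_N=\omega$ and $E_n=e^{\nu_n}E_{n+1}$. Each $E_n$ is an infinite power of $\omega$, so the ordinals below it are closed under addition.

\begin{definition}
For $n\leq N$, an \emph{$n$-model} is a tame function $f\colon(0,\Theta]\to W$ with $0<\Theta<E_n$ such that
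\begin{equation}\label{truth}
\psi\in D_m(f(x))\iff x\in i_{\nu_n+\dots+\nu_m}\{y:\psi\in f(y)\}
\end{equation}
whenever $n\leq m<N$, $\psi\in\Phi$ and $x\in(0,\Theta]$. It has \emph{root} $w$ if $f(\Theta)=w$ and $f(x)\prec_n w$ for all $x\in(0,\Theta)$.
\end{definition}

\begin{lemma}\label{main}
For every $n\leq N$ and $w\in W$ there is an $n$-model with root $w$.
\end{lemma}

\begin{proof}
We use downward induction on $n$, and within it induction on the size of $D_n(w)$. If $D_n(w)=\varnothing$, as is the case for $n=N$, take $\Theta=1$ and $f(1)=w$. The only point is isolated and $D_m(w)=\varnothing$ for all $m\geq n$, so this is an $n$-model. Assume now that $D_n(w)\neq\varnothing$, and write $\nu=\nu_n$.

\paragraph{Construction.} For each $\psi\in D_n(w)$, Lemma \ref{witness} and the inner induction give an $n$-model with a root $v\prec_nw$ containing $\psi$. Place these finitely many models one after another, obtaining a function $g\colon(0,Y]\to W$ with $Y<E_n$. The pieces are $\cI_1$-open, and translations between intervals of the form $(\alpha,\beta]$ are homeomorphisms for $\cI_1$, hence for every $\cI_\xi$ with $\xi\geq1$. So $g$ is an $n$-model. By transitivity all its values are $\prec_nw$, and each $\psi\in D_n(w)$ belongs to one of them.

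The outer induction gives an $(n+1)$-model $g'\colon(0,\Theta']\to W$ with root $w$. Let $h$ and $\pi$ be the maps of Section \ref{secrem} for this $Y$, and put
\[\beta=M_\nu(Y),\qquad\Theta=e^\nu(\beta+\Theta').\]
Since $Y<e^\nu E_{n+1}$, Proposition \ref{adjoint} gives $\beta<E_{n+1}$. Thus $\beta+\Theta'<E_{n+1}$ and $\Theta<E_n$.

By Lemma \ref{remainder} with $\sigma=0$, the interval $(0,\Theta]$ splits into the parts
\[G_0=\{h<\nu\}=\{\ell^\nu\leq\beta\},\qquad G_1=\{h\geq\nu\}=\{\ell^\nu>\beta\}.\]
For $x\in G_1$ put $qx=-\beta+\ell^\nu x$. By Proposition \ref{adjoint}, $q\Theta=\Theta'$, and $0<qx<\Theta'$ for all other $x\in G_1$. Define
\[f(x)=\begin{cases}g(\pi x)&\text{if }x\in G_0,\\ g'(qx)&\text{if }x\in G_1.\end{cases}\]
Then $f(\Theta)=w$. Since $\prec_n$ contains $\prec_{n+1}$, we have $f(x)\prec_nw$ for all $x<\Theta$.

By Lemmas \ref{remainder}, \ref{ranks} and \ref{lift}, the following are $d$-maps, and their domains are open in the indicated topologies:
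\begin{equation}\label{maps}
\begin{aligned}
\pi&\colon(G_0,\cI_{\nu+\zeta})\to((0,Y],\cI_{\nu+\zeta})&&\text{for }\zeta\geq0,\\
q&\colon(G_1,\cI_{\nu+\zeta})\to((0,\Theta'],\cI_\zeta)&&\text{for }\zeta\geq1.
\end{aligned}
\end{equation}

\paragraph{Condition (\ref{truth}).} Preimages under $d$-maps commute with derived sets. So by (\ref{maps}), $f$ inherits (\ref{truth}) from $g$ when $x\in G_0$, and from $g'$ when $x\in G_1$ and $m>n$.

There remains the case $x\in G_1$ and $m=n$. Here $f(x)=w$ or $f(x)\prec_{n+1}w$, so $D_n(f(x))=D_n(w)$. If $\psi\in D_n(w)$, choose $r$ with $\psi\in g(r)$. Then $\psi\in f(y)$ for all $y\in G_0\cap\pi^{-1}\{r\}$, and $x$ is an $\cI_\nu$-limit point of this set by Lemma \ref{remainder}. If $\psi\in\Phi\setminus D_n(w)$, then $\psi\notin f(y)$ for all $y<\Theta$, because $f(y)\prec_nw$. The neighborhood $(0,x]$ then shows that the right side of (\ref{truth}) fails.

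\paragraph{Tameness.} Fix $x\in(0,\Theta]$ and a topology $\cI_\xi$ with $\xi\geq1$. If $\xi>\nu$, then $f$ inherits tameness at $x$ from $g$ or $g'$ by (\ref{maps}). So let $\xi\leq\nu$.

Suppose that $\eta=h(x)<\xi$. Apply Lemma \ref{remainder} to the sum $\eta+1$, and then Lemma \ref{lift}. The set $\{h=\eta\}$ is $\cI_\xi$-open, and on it $\pi$ is a $d$-map from $\cI_\xi$ to $\cI_{-\eta+\xi}$. Since $f=g\pi$ on its intersection with $(0,\Theta]$, tameness at $x$ is inherited from $g$.

Suppose finally that $h(x)\geq\xi$. Write $\xi=\sigma+\nu'$ with $\nu'$ a power of $\omega$, and take
\[U=(0,\Theta]\cap\{h\geq\sigma\},\qquad\alpha=M_{\nu'}(Y),\qquad p=\pi\]
in Definition \ref{deftame}. By Lemma \ref{remainder}, $U$ is open, $\alpha<\ell^\xi x$, and the two parts of $U$ are $U_0=U\cap\{h<\xi\}$ and $U_1=U\cap\{h\geq\xi\}$. The same lemma says that $p$ is a $d$-map on $U_0$ whose fibres accumulate at every point of $U_1$. On $U_0\subseteq G_0$ we have $f=gp$. On $U_1$, the value $\ell^\xi y$ determines $\pi y$ by (\ref{determined}), and it determines $\ell^\nu y$ because $\xi\leq\nu$. So it determines $f(y)$, as required.
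\end{proof}

For countable $\Lambda$, the following is the main theorem of \cite{FD}.

\begin{theorem}\label{complete}
Let $\Lambda$ be any ordinal. Every $\glp_\Lambda$-consistent formula is satisfied on an idyllic ambiance based on an ordinal below $e^{1+\Lambda}1$.
\end{theorem}

\begin{proof}
Let $\phi$ be consistent. We may regard it as built with Boolean connectives and diamonds, and we let $\Phi$ be its set of subformulas in this sense.

List in increasing order the ordinals $1+\lambda$ such that $\dia\lambda$ occurs in $\phi$. Write the first of them, and each difference between consecutive ones, as a finite sum of powers of $\omega$. Let $\nu_0,\dots,\nu_{N-1}$ be all the summands in order. Then (\ref{gaps}) defines ordinals $\lambda_0<\dots<\lambda_{N-1}<\Lambda$ which include those occurring in $\phi$. Since $\omega=e1$,
\[E_0=e^{\nu_0+\dots+\nu_{N-1}+1}1\leq e^{1+\Lambda}1.\]

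Choose $w\in W$ containing $\phi$ and, by Lemma \ref{main}, a $0$-model $f\colon(0,\Theta]\to W$ with root $w$. Let $\Omega$ be any ordinal greater than $\Theta$, and extend $f$ to $\Omega$ with the constant value $w$. The extension is tame, as $(0,\Theta]$ is $\cI_1$-clopen. By Lemma \ref{algebra} there is an Icard algebra on $\Omega$ containing all $f$-determined sets, and by Lemma \ref{transfer} it yields an idyllic ambiance.

Give each variable $p$ the value $\val p=\{x<\Omega:p\in f(x)\}$. By induction on $\psi\in\Phi$,
\[x\in\val\psi\iff\psi\in f(x)\qquad\text{for all }x\in(0,\Theta].\]
The Boolean steps hold because $f(x)$ is maximal consistent. The step for $\dia{\lambda_m}$ follows from (\ref{truth}) with $n=0$, using (\ref{gaps}) and the fact that $(0,\Theta]$ is open. In particular $\Theta\in\val\phi$. To obtain the bound, take $\Omega=\Theta+1<E_0$.
\end{proof}

\begin{cor}
Let $\Lambda$ be any ordinal and let $\Omega\geq e^{1+\Lambda}1$. Then $\glp_\Lambda$ is sound and complete for the class of shifted Icard ambiances on $\Omega$, and also for each single BG-space on $\Omega$.
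\end{cor}

\begin{proof}
Both kinds of structure are provability ambiances, which gives soundness. The proof of Theorem \ref{complete} satisfies any consistent formula by a valuation into an Icard algebra on $\Omega$. By Lemma \ref{transfer}, the same function is a valuation on every BG-space on $\Omega$.
\end{proof}

\section{Concluding remarks}

The reason countability disappears can be seen in Lemma \ref{remainder}. A reductive map goes from $\cI_\nu$ to the interval topology, where points of successor rank have countable neighborhood bases, so it is sensitive to the cofinality of $\nu$. The remainder map goes from $\cI_\nu$ to $\cI_\nu$, and at the new points we ask only that its fibres accumulate.

The bound $e^{1+\Lambda}1$ is shown to be optimal in \cite{FD} by a separate argument with worms, which we have not repeated. Our algebra depends on the formula to be satisfied. It would be interesting to describe one explicit Icard algebra which is complete for every $\Lambda$, extending what the periodic sets of \cite{BW} achieve for $\Lambda=\omega$.

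\end{document}
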